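\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z_+}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}

\begin{document}
\title{Transitive points via Schur triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jian Li proved that weakly mixing E-systems, weakly mixing M-systems and HY-systems are characterized by the existence of a point whose entering times into every nonempty open set form, respectively, a D-set, a central set and a weakly thick set. We give a short self-contained proof. Its main step is that a system is weakly mixing as soon as some transitive point enters every nonempty open set at three times of the form $p$, $q$, $p+q$.

It follows that weak mixing is equivalent to $\F_{ip}$-point transitivity. Li's paper contains an example asserting the contrary, and we locate the error in it.
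\end{abstract}
\maketitle

\section{Introduction}

By a \emph{system} $(X,T)$ we mean a continuous self-map $T$ of a nonempty compact metric space $X$. We put $\Z=\{0,1,\ldots\}$ and $\N=\{1,2,\ldots\}$, and abbreviate ``nonempty open'' to \emph{opene}. The forward orbit and the $\omega$-limit set of a point $x$ are written $Orb(x)$ and $\omega(x)$. Pairs of points move under $T\times T$. The \emph{entering} and \emph{hitting time sets} are
\[
N(x,U)=\{n\in\Z: T^nx\in U\},\qquad
N(U,V)=\{n\in\Z: U\cap T^{-n}V\ne\emptyset\}.
\]

The system is \emph{transitive} if $N(U,V)$ is infinite for all opene $U,V$. It is \emph{totally transitive} if every $(X,T^k)$, $k\in\N$, is transitive, and \emph{weakly mixing} if $(X\times X,T\times T)$ is transitive. The points with $\omega(x)=X$ are the \emph{transitive points}; they form the set $Trans(X,T)$.

A transitive system is an \emph{E-system} if it carries an invariant Borel probability measure of full support. It is an \emph{M-system} if the \emph{minimal points}, those lying in minimal subsystems, are dense. A system has \emph{dense small periodic sets} if each opene set contains a nonempty closed $Y$ with $T^kY\subset Y$ for some $k\in\N$. A totally transitive system with this property is an \emph{HY-system}.

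\subsection{Furstenberg families}
A \emph{family} is a collection of subsets of $\Z$ closed under taking supersets. All our families consist of infinite sets. Given a family $\F$, a point $x$ is \emph{$\F$-transitive} if $N(x,U)\in\F$ for all opene $U$, and \emph{$\F$-recurrent} if this holds for all neighborhoods $U$ of $x$. The $\F$-transitive points form a subset $Trans_\F(X,T)$ of $Trans(X,T)$. When it is nonempty, the system is \emph{$\F$-point transitive}.

A subset of $\Z$ is \emph{thick} if it contains arbitrarily long intervals, and \emph{syndetic} if it meets every sufficiently long interval. A pair of points is \emph{proximal} if its orbit closure meets the diagonal. We use the following families.
\begin{itemize}
\item $F\in\F_{pubd}$ if $\limsup_{|I|\to\infty}|F\cap I|/|I|>0$, where $I$ runs over the finite intervals of $\Z$.
\item $F\in\F_{ip}$ (an \emph{IP set}) if $F$ contains all nonempty finite sums of distinct terms of some sequence $p_1,p_2,\ldots$ in $\N$.
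\item $F\in\F_{cen}$ (a \emph{central set} \cite{F81}) if $F\supset N(u,V)$, where, in some system, $(u,v)$ is proximal, $v$ is minimal and $V$ is a neighborhood of $v$.
\item $F\in\F_D$ (a \emph{D-set} \cite{BD08}) if $F\supset N((u,v),V\times V)$, where, in some system, $(v,v)\in\overline{Orb(u,v)}$, $v$ is $\F_{pubd}$-recurrent and $V$ is a neighborhood of $v$.
\item $F\in\F_{wt}$ (a \emph{weakly thick set} \cite{L11}) if $F\supset kH$ for some $k\in\N$ and some thick set $H$.
\item $F\in\F_{sum}$ if $F$ is infinite and contains a \emph{Schur triple} $p,q,p+q$ with $p,q\in\N$.
\end{itemize}

\subsection{Li's classification}
The main theorem of \cite{L11} consists of the first three rows of the following table: a system has the property on the left if and only if it is $\F$-point transitive for the family beside it. We prove these rows together with all the further equivalent conditions listed in \cite[Theorems 3.7, 3.9 and 4.4]{L11}.

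\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Property & Family $\F$ & Proved in\\ \hline
Weakly mixing M-system & $\F_{cen}$ & Theorem \ref{thm:M}\\ \hline
Weakly mixing E-system & $\F_D$ & Theorem \ref{thm:E}\\ \hline
HY-system & $\F_{wt}$ & Theorem \ref{thm:HY}\\ \hline
Weakly mixing system & $\F_{ip}$ or $\F_{sum}$ & Theorem \ref{thm:wm}\\ \hline
\end{tabular}
\end{center}

To construct transitive points, Li uses the Kuratowski--Ulam theorem and the theorem of Akin and Kolyada on proximal cells \cite{AK03}. For the converses in the first two rows he obtains an invariant measure of full support through the results of \cite{HPY07,HY05}. He then deduces weak mixing from Poincar\'e recurrence along IP sets. For the third row he quotes the weak mixing of HY-systems from \cite{HY05}.

The last row was left open in \cite{L11}, where only the implication from weak mixing to $\F_{ip}$-point transitivity is proved. That implication was refined in \cite{HKKPZ}. Chen, Li and L\"u \cite{CLL} characterized weak mixing by a different family, the sets $F$ for which $F-F$ is thick.

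\subsection{A shorter route}
We assume none of the results just mentioned. A single Schur triple in each entering time set already forces weak mixing (Lemma \ref{lem:schur}). This takes a few lines, involves no measure, and supplies the weak mixing in every row of the table. In the other direction, one transitive pair replaces the Kuratowski--Ulam theorem, and the fact that thick sets meet syndetic sets replaces the Akin--Kolyada theorem (Lemma \ref{lem:P}).

To our knowledge, Lemma \ref{lem:schur} and the resulting last row are new. The manipulation of open sets in that lemma is modeled on the weak mixing criteria of Petersen \cite{P70} and Banks \cite{B99}. Shifting one coordinate of a transitive pair is a device familiar from linear dynamics \cite{BP99}, and playing thick sets against syndetic sets goes back to Furstenberg \cite{F67}. The steps that produce minimal points, measures and periodic sets are the standard ones behind \cite{HPY07,HY05,L11}; we write them out in full.

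Section 2 collects elementary facts on time sets. Section 3 treats weak mixing, M-systems and E-systems, and Section 4 treats HY-systems. The last row of the table contradicts \cite[Proposition 3.4]{L11}, and Appendix A shows where the proof of that proposition fails.

\section{Preliminary}

Besides Baire's theorem and the weak$^*$ compactness of the space of probability measures, we take only the following textbook facts for granted (see \cite{F81}).
\begin{itemize}
\item A system is transitive if and only if it has a transitive point. In that case $T$ is onto, so preimages of opene sets are opene.
\item If $y\in\overline{Orb(x)}$, then $\omega(y)\subset\omega(x)$.
\item Every system has a minimal subsystem. If $y$ is minimal, then $N(y,V)$ is syndetic for each neighborhood $V$ of $y$, and $y\in\omega(w)$ for each $w\in\overline{Orb(y)}$.
\end{itemize}

\begin{lem}[Furstenberg \cite{F67}]\label{lem:thick}
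In a weakly mixing system, $\bigcap_{i=1}^rN(U_i,V_i)$ is thick for all opene $U_i,V_i$.
\end{lem}
\begin{proof}
For $j\in N(U_1,U_2)\cap N(V_1,V_2)$ we have
\[
N(U_1\cap T^{-j}U_2,\,V_1\cap T^{-j}V_2)\subset N(U_1,V_1)\cap N(U_2,V_2).
\]
By induction, every finite intersection of hitting time sets of opene sets contains another one, and so is nonempty. Apply this to the sets $N(U_i,T^{-j}V_i)$ with $1\le i\le r$ and $0\le j\le m$, for arbitrary $m$.
\end{proof}

We say that $F$ \emph{contains the blocks of} $A\subset\Z$ if for every finite $W\subset A$ there is $n\in\Z$ with $n+W\subset F$.

\begin{lem}\label{lem:block}
Let $(X,T)$ be a system and $x\in X$.
\begin{enumerate}
\item If $y\in\omega(x)$, $V$ is open and $W\subset N(y,V)$ is finite, then $n+W\subset N(x,V)$ for infinitely many $n$.
\item If $K$ is closed and $N(x,K)$ contains the blocks of $A$, then $A\subset N(z,K)$ for some $z\in X$.
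\end{enumerate}
\end{lem}
\begin{proof}
(1) The point $x$ enters the neighborhood $\bigcap_{w\in W}T^{-w}V$ of $y$ infinitely often.

(2) The closed sets $T^{-a}K$, $a\in A$, have the finite intersection property.
\end{proof}

\begin{lem}\label{lem:ip}
If $(v,v)\in\omega(u,v)$ and $V$ is an open neighborhood of $v$, then $F=N((u,v),V\times V)$ is an IP set containing the blocks of $N(v,V)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:block}(1) in the product system, every finite $W\subset N(v,V)$ satisfies $n+W\subset F$ for some $n\in\N$. Suppose that $p_1,\ldots,p_r$ ($r\ge0$) have all their finite sums in $F$. Since $F\cup\{0\}\subset N(v,V)$, we may take for $W$ these sums together with $0$, and put $p_{r+1}=n$.
\end{proof}

\begin{cor}[\cite{F81,BD08}]\label{cor:sets}
A central set is an IP set and contains the blocks of a syndetic set. A D-set is an IP set and belongs to $\F_{pubd}$.
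\end{cor}
\begin{proof}
In both definitions we may take $V$ open, and $\overline{Orb(u,v)}$ contains a pair $(w,w)$ with $v\in\omega(w)$. For a central set this follows from proximality and minimality; for a D-set take $w=v$. Hence $(v,v)\in\omega(u,v)$ and Lemma \ref{lem:ip} applies. The set $N(v,V)$ is syndetic in the first case and lies in $\F_{pubd}$ in the second.
\end{proof}

\section{Weakly mixing systems}

We begin with the main step.

\begin{lem}\label{lem:schur}
Every $\F_{sum}$-point transitive system is weakly mixing.
\end{lem}
\begin{proof}
Let $x$ be an $\F_{sum}$-transitive point, so that the system is transitive. Let $U_1,V_1,U_2,V_2$ be opene. Fix $a$ with $z=T^ax\in U_1$, and take any $k\in N(U_2,V_2)$. By transitivity there is $l$ for which
\[
G=T^{-k}V_1\cap T^{-l}(U_2\cap T^{-k}V_2)
\]
is opene. The set $N(z,G)=N(x,T^{-a}G)$ contains a Schur triple $p,q,p+q$. These three times give
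\[
T^{q+k}z\in V_1,\qquad T^{p+l}z\in U_2,\qquad T^{q+k}(T^{p+l}z)\in V_2 .
\]
Thus $q+k\in N(U_1,V_1)\cap N(U_2,V_2)$. As $k$ can be arbitrarily large, this intersection is infinite.
\end{proof}

For the opposite direction, put $P(y)=\{x\in X:(y,y)\in\omega(x,y)\}$.

\begin{lem}\label{lem:P}
Let $(X,T)$ be weakly mixing. Then $P(y)$ is residual
\begin{enumerate}
\item for every point $y$ in the orbit of a suitable transitive point $y_0$;
\item for every minimal point $y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B_m$ be the open ball of radius $1/m$ about $y$. Then $P(y)$ is the intersection of the open sets
\[
G_m=\bigcup\{T^{-n}B_m:\ n\ge m,\ T^ny\in B_m\},\qquad m\in\N,
\]
so it suffices to show that each $G_m$ is dense.

(1) Let $(x_0,y_0)$ be a transitive point of $X\times X$. The continuous surjection $T^i\times T^j$ commutes with $T\times T$, so $(T^ix_0,T^jy_0)$ is transitive as well. Hence $P(T^jy_0)$ contains the dense set $Orb(x_0)$.

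(2) For opene $U$, the thick set $N(U,B_m)$ meets the syndetic set $N(y,B_m)$ at some $n\ge m$. So $G_m$ meets $U$.
\end{proof}

\begin{thm}\label{thm:wm}
For a system $(X,T)$ the following are equivalent:
\begin{enumerate}
\item $(X,T)$ is weakly mixing;
\item $Trans_{\F_{ip}}(X,T)$ is residual;
\item $(X,T)$ is $\F_{ip}$-point transitive;
\item $(X,T)$ is $\F_{sum}$-point transitive.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). Take $y_0$ from Lemma \ref{lem:P}(1), put $y_j=T^jy_0$, and let $x$ lie in the residual set $\bigcap_jP(y_j)$. Every opene $U$ contains some $y_j$, and
\begin{equation}\label{eq:U}
(y_j,y_j)\in\omega(x,y_j),\qquad N(x,U)\supset N((x,y_j),U\times U).
\end{equation}
By Lemma \ref{lem:ip}, $N(x,U)$ is an IP set.

(2)$\Rightarrow$(3)$\Rightarrow$(4) is immediate, and (4)$\Rightarrow$(1) is Lemma \ref{lem:schur}.
\end{proof}

\subsection{Weakly mixing M-systems}

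\begin{thm}\label{thm:M}
For a system $(X,T)$ the following are equivalent:
\begin{enumerate}
\item $(X,T)$ is a weakly mixing M-system;
\item $Trans_{\F_{cen}}(X,T)$ is residual;
\item $(X,T)$ is $\F_{cen}$-point transitive.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). Let $(y_j)$ be a dense sequence of minimal points. The set $\bigcap_jP(y_j)$ is residual by Lemma \ref{lem:P}(2). Each of its points $x$ is proximal to every $y_j$, so $N(x,U)$ is central for all opene $U$.

(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(1). Weak mixing follows from Corollary \ref{cor:sets} and Lemma \ref{lem:schur}. Let $x$ be $\F_{cen}$-transitive and let $K$ be a closed set with nonempty interior. By Corollary \ref{cor:sets} and Lemma \ref{lem:block}(2), $N(z,K)$ is syndetic for some $z$. Hence, for some $m$, the closed set $\bigcup_{i=0}^mT^{-i}K$ contains $\overline{Orb(z)}$, and with it a minimal subsystem. This subsystem is invariant, so it meets $K$. Every opene set contains such a $K$, so the minimal points are dense.
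\end{proof}

\subsection{Weakly mixing E-systems}

\begin{thm}\label{thm:E}
For a system $(X,T)$ the following are equivalent:
\begin{enumerate}
\item $(X,T)$ is a weakly mixing E-system;
\item $Trans_{\F_D}(X,T)$ is residual;
\item $(X,T)$ is $\F_D$-point transitive.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). The points $y_j$ in the proof of Theorem \ref{thm:wm} are transitive. So \eqref{eq:U} exhibits $N(x,U)$ as a D-set, provided every transitive point $y$ is $\F_{pubd}$-recurrent. To check this, let $\mu$ be an invariant probability measure of full support and let $V$ be opene. For each $n$, the function $z\mapsto|N(z,V)\cap[0,n)|$ has integral $n\mu(V)$, so it is at least $n\mu(V)$ at some $z$. By Lemma \ref{lem:block}(1), $N(y,V)$ has at least $n\mu(V)$ elements in some interval of length $n$. Thus $N(y,V)\in\F_{pubd}$.

(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(1). Weak mixing follows from Corollary \ref{cor:sets} and Lemma \ref{lem:schur}. Let $x$ be $\F_D$-transitive and let $(V_j)_{j\in\N}$ be a base of opene sets. Fix $j$. By Corollary \ref{cor:sets} there are $c>0$ and intervals $I_n$ with $|I_n|\to\infty$ and $|N(x,V_j)\cap I_n|\ge c|I_n|$. A weak$^*$ limit point $\mu_j$ of the measures $|I_n|^{-1}\sum_{i\in I_n}\delta_{T^ix}$ is invariant and satisfies $\mu_j(\overline{V_j})\ge c$. Every opene set contains some $\overline{V_j}$, so $\sum_j2^{-j}\mu_j$ has full support.
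\end{proof}

\section{Systems with dense small periodic sets}

Let $b\F_{wt}$ consist of the sets that contain the blocks of $k\Z$ for some $k\in\N$. Clearly $\F_{wt}\subset b\F_{wt}$. The next statement is equivalent to \cite[Theorem 4.2]{L11}.

\begin{prop}\label{prop:per}
Let $x$ be a transitive point of $(X,T)$. The system has dense small periodic sets if and only if $x$ is $b\F_{wt}$-transitive.
\end{prop}
\begin{proof}
Let $U$ be opene. If $y\in Y\subset U$ and $T^kY\subset Y$, then $k\Z\subset N(y,U)$, and $N(x,U)\in b\F_{wt}$ by Lemma \ref{lem:block}(1). Conversely, let $x$ be $b\F_{wt}$-transitive and take a closed $K\subset U$ with nonempty interior. Lemma \ref{lem:block}(2) gives $z$ and $k$ with $k\Z\subset N(z,K)$. The closure of the $T^k$-orbit of $z$ is then a $T^k$-invariant subset of $K$.
\end{proof}

\begin{thm}\label{thm:HY}
For a system $(X,T)$ the following are equivalent:
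\begin{enumerate}
\item $(X,T)$ is an HY-system;
\item $Trans_{\F_{wt}}(X,T)=Trans(X,T)\ne\emptyset$;
\item $(X,T)$ is $\F_{wt}$-point transitive;
\item every power $(X,T^k)$, $k\in\N$, is an HY-system;
\item every product $(X^k,T\times\cdots\times T)$, $k\in\N$, is an HY-system.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). Let $x$ be transitive and $U$ opene. Choose $k$ and a nonempty $Y\subset U$ with $T^kY\subset Y$. For each $m$, the open set $G=\bigcap_{i=0}^mT^{-ki}U$ contains $Y$. A transitive point $z$ of $(X,T^k)$ enters each $T^{-j}G$ at a multiple of $k$, so $N(z,G)$ meets every residue class modulo $k$. By Lemma \ref{lem:block}(1) the same holds for $N(x,G)$. If $kn\in N(x,G)$, then $k\{n,\ldots,n+m\}\subset N(x,U)$. Hence $N(x,U)$ is weakly thick.

(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(5). A thick set $H$ contains a Schur triple: take $p\in H\cap\N$, and then $q\in\N$ with $\{q,\ldots,q+p\}\subset H$. So $\F_{wt}\subset\F_{sum}$, and the system is weakly mixing by Lemma \ref{lem:schur}. By Lemma \ref{lem:thick}, the hitting time sets of opene subsets of $X^k$ are thick. They therefore contain infinitely many multiples of each positive integer, so $X^k$ is totally transitive.

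By Proposition \ref{prop:per}, $X$ has dense small periodic sets. So does $X^k$, because if $T^{r_i}Y_i\subset Y_i$ for each $i$, then $Y_1\times\cdots\times Y_k$ is invariant under the $(r_1\cdots r_k)$-th power of $T\times\cdots\times T$.

(5)$\Rightarrow$(1) and (4)$\Rightarrow$(1) follow by taking $k=1$.

(1)$\Rightarrow$(4). Total transitivity passes to $T^k$, and $T^rY\subset Y$ implies $(T^k)^rY\subset Y$.
\end{proof}

\section*{Appendix A}

Proposition 3.4 of \cite{L11} asserts that some $\F_{ip}$-point transitive system is not weakly mixing. By Theorem \ref{thm:wm} there is no such system.

The construction in \cite[Appendix A]{L11} produces finite sets $W_1\subset W_2\subset\cdots$ of integers. The failure of weak mixing is derived from Claim 2 there, which says that distinct elements of $W_n-W_n$ differ by more than $2$. In the notation of that appendix, put $q=p^{(1)}_{1,1}$ and $p=p^{(1)}_{1,2}$. The definitions of $W_1$, $W_2$ and $W_3$ give
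\[
\{0,\ q-1,\ p-1,\ p+q-1\}\subset W_3 .
\]
Hence $W_3-W_3$ contains both $q-1$ and $q$, and Claim 2 is false for every choice of the parameters. The classification theorems of \cite{L11} do not depend on this example.

\end{document}
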